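\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Nonrenormalization and Exact Correlators\\[2mm] for Intersecting D3-branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf\small Abstract}
\medskip

{\small Constable, Erdmenger, Guralnik and Kirsch conjectured that correlators of BPS operators on a two-dimensional intersection of D3-branes do not depend on the gauge coupling. We consider the resolved intersection, which is a Gukov--Witten defect in $\N=4$ $U(N)$ Yang--Mills theory. Using superconformal Ward identities we prove nonrenormalization for the two- and three-point functions of the whole Kaluza--Klein tower, and for all extremal correlators of its primaries. These correlators are given by a Gaussian matrix integral, at every coupling, at finite $N$ and for any Levi subgroup. For a single intersecting brane we solve the planar limit of this integral. Its effective action equals the K\"ahler potential of BPS fluctuations of the probe D3-brane, to all orders in the fluctuations. Four-point functions in general position are not protected.}

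\section{Introduction and summary}

Two stacks of D3-branes which share two dimensions define a $(4,4)$ supersymmetric defect in $\N=4$ super Yang--Mills theory. Its holographic description by a probe D3-brane on $AdS_3\times S^1$ was developed by Constable, Erdmenger, Guralnik and Kirsch \cite{CEGK}. They found a family of embeddings $wy\sim c$ and matched the Kaluza--Klein modes of the probe to defect operators. Since the 't~Hooft coupling drops out of the probe action, they conjectured that the correlators of the BPS operators ${\cal C}^{\mu l}$ are not renormalized. They checked this at order $g^2$ for the two-point function with $l=0$.

These probes were later identified with the surface operators of Gukov and Witten \cite{GW,GM,DGM}. One-point functions of bulk chiral primaries in the presence of such a defect are known exactly from localization \cite{CGI}. Bulk two-point functions were studied at weak coupling in \cite{HK}, and an effective theory for large scalar singularities was given in \cite{CS}. The defect also defines a module of the bulk chiral algebra \cite{CGS,BL}. The work closest to ours is \cite{BBFF}, where this module and localization are used to fix the protected part of the two-point function of the dimension-two bulk primary. To our knowledge, neither the three-point functions of the defect tower nor a nonrenormalization theorem for them have been obtained. It was noted in \cite{BL} that the usual proof of coupling independence fails in the presence of the defect, and protected quantities do depend on $g$ when the Gukov--Witten parameters $(\alpha,\beta,\gamma,\eta)$ are held fixed \cite{DGM,CGI}.

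In this paper we show that the quantity to hold fixed is $z=2\pi(\beta+i\gamma)/g$, and we compute the protected correlators. Let $w$ be the coordinate transverse to the defect and let $Z\sim z/w$ be the singular scalar. The Laurent coefficients of the operators $\Tr Z^k$ generate a ring of BPS defect operators, which contains the primaries of the Kaluza--Klein tower. Our main result is that for any elements of this ring
\begin{align}
\langle \bar\cO(\infty)\,\cO_1(\sigma_1)\cdots \cO_m(\sigma_m)\rangle
=\mathbb{E}\big[\,\overline{\cO(X)}\,\cO_1(X)\cdots\cO_m(X)\big]\,. \label{main}
\end{align}
On the right hand side $wZ$ is replaced by the formal series
\begin{align}
X(w)=X_0+\sum_{k\geq1}X_k\,w^k\,,\qquad X_0=z+Y\,. \label{Xw}
\end{align}
The $X_k$ with $k\geq 1$ are arbitrary complex $N\times N$ matrices, and $Y$ is strictly block upper triangular with respect to the Levi subgroup. In the average $\mathbb{E}$ their entries are independent complex Gaussians of unit variance. Eq.~(\ref{main}) holds at finite $N$ for every value of the complexified coupling $\tau$. Supersymmetry extends it to the two- and three-point functions of all descendants, among which are the ${\cal C}^{\mu l}$.

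The formula allows a nonlinear test of holography. The relevant BPS fluctuations of a single probe are described by a holomorphic function $x(w)$ with $x(0)=c$. From the Born--Infeld and Wess--Zumino actions we find that their K\"ahler potential is $NK$, with
\begin{align}
K=\frac1\pi\int_{\cal D}d^2w\,|x'(w)|^2\,\log\frac{|x|^2}{|w|^2(1+|x|^2)}\,. \label{K}
\end{align}
Here ${\cal D}$ is the region around $w=0$ in which the logarithm is positive. We then show that $NK$ is also the planar effective action for an eigenvalue of $X(w)$. All extremal correlators of the tower therefore agree in the two descriptions at leading order in $1/N$.

Two limitations should be stated. First, the proof uses conformal perturbation theory, as does its bulk counterpart \cite{BdBP}, and relies on standard properties of the defect which are listed in section \ref{ward}. Second, we exclude the unresolved intersection $\alpha=\beta=\gamma=0$, about which the perturbation theory of \cite{CEGK} is set up. That point is now known to show logarithmic running \cite{GWrigid,MPS}. The probe with $c=0$ is included, provided it carries a Wilson line.

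Section 2 introduces the defect and its BPS operators. In section 3 we derive (\ref{K}) and the correlators which follow from it. Section 4 contains the proof of (\ref{main}), some examples, and a four-point function which is not protected. The planar limit is taken in section 5, with the saddle point equation solved in the appendix. Section 6 lists open questions.

\section{The resolved D3-brane intersection}

\subsection{The configuration}

The defect lies at $w=0$ and has coordinate $\sigma$. We normalize the complex scalar $Z$ so that its free propagator is $\delta^i_l\delta^k_j$ divided by the squared distance. The Gukov--Witten singularity is
\begin{align}
A=\alpha\,d\arg w\,,\qquad Z=\frac zw\,,\qquad z=\frac{2\pi}{g}(\beta+i\gamma)\,,\label{sing}
\end{align}
and it is accompanied by two-dimensional theta angles $\eta$. The matrices $\alpha,z,\eta$ are diagonal, with eigenvalues $\alpha_I,z_I,\eta_I$ of multiplicity $N_I$, $I=1,\dots,M$. The Levi subgroup is $\prod_I U(N_I)$. We take the $\alpha_I$ to be distinct, with $0<\alpha_I-\alpha_J<1$ for $I<J$. The $z_I$ are arbitrary. By the localization result of \cite{CGI}, the one-point functions
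\begin{align}
\langle\Tr Z^k\rangle=\Tr z^k/w^k \label{onept}
\end{align}
receive no quantum corrections.

A single intersecting brane corresponds to
\begin{align}
(N_1,N_2)=(1,N-1)\,,\qquad z_1=\sqrt N\,c\,,\qquad z_2=0\,.\label{minimal}
\end{align}
We call this the minimal defect. It is dual to the probe $wy\sim c$ of \cite{CEGK}, with $\alpha$ and $\eta$ given by the holonomies of the world volume gauge field and its dual \cite{DGM}.

\subsection{The superconformal algebra}

The defect preserves an $SU(2)_L\times SU(2)_R$ R-symmetry and a central $U(1)$ charge $\J$. Both $Z$ and $\partial_w$ have $\J=1$. Of the eight preserved Poincar\'e supercharges, four annihilate $Z$. They form a left-moving doublet $Q^a$ and a right-moving doublet $\tilde Q^a$, which we denote collectively by $\Q$. The other four are $Q'^a$ and $\tilde Q'^a$. In radial quantization about a point of the defect,
\begin{align}
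\{Q^a,Q^{a\dagger}\}=2h-\J\mp2j^L_3\,,\qquad
\{\tilde Q^a,\tilde Q^{a\dagger}\}=2\tilde h-\J\mp2j^R_3\,,\label{alg}
\end{align}
for $a=1,2$. Hence $\Delta=h+\tilde h\geq\J$. The states with $\Delta=\J$ are spinless R-symmetry singlets, annihilated by all $\Q$ and $\Q^\dagger$. We write ${\cal H}_0$ for the space of these states, $\mathbb P$ for the projector on it, and $|\Sigma\rangle$ for the defect vacuum.

We will need the following gap. Let $v$ be a singlet which is annihilated by all $\Q$, and let $e=2h-\J$. The state $Q^{1\dagger}v$ has squared norm $e\|v\|^2$. If $e\neq0$, it belongs to a doublet with $2h-\J=e-1$, and positivity of (\ref{alg}) gives $e\geq2$. The same holds for the right-movers. Therefore
\begin{align}
\Delta-\J=0\quad{\rm or}\quad\Delta-\J\geq1\qquad(\geq2\ \mbox{if $v$ is spinless})\,.\label{gap}
\end{align}

\subsection{The BPS operators}\label{ops}

In the bulk-to-defect expansion of $w^k\Tr Z^k$, an operator with quantum numbers $(\Delta,\J)$ is multiplied by $w^\J|w|^{\Delta-\J}$. The holomorphic terms thus define operators with $\Delta=\J=n$,
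\begin{align}
w^k\,\Tr Z^k(\sigma,w,\bar w)=\sum_{n\geq0}w^n\,O_{k,n}(\sigma)+\mbox{terms with }\Delta>\J\,.\label{modes}
\end{align}
Their normalization is inherited from the bulk, so their two-point functions are physical data. By the unitarity bound their products are nonsingular. They generate the ring which appears in (\ref{main}).

The derivatives of $\Tr Z^k$ along the defect and with respect to $\bar w$ are $\Q$-exact, and $\mathbb P\,\Q=0$. The projection on ${\cal H}_0$ of a product of traces is therefore independent of their positions along the defect. Separating these positions and using (\ref{modes}), we get
\begin{align}
\mathbb P\,\cT|\Sigma\rangle=\sum_{\{n_i\}}\prod_i w_i^{n_i}\,\Big|\prod_iO_{k_i,n_i}\Big\rangle\,,\qquad
\cT=\prod_i w_i^{k_i}\,\Tr Z^{k_i}(\sigma_i,w_i,\bar w_i)\,.\label{gen}
\end{align}
For the same reason, the left hand side of (\ref{main}) equals the inner product $\langle\cO|\cO_1\cdots\cO_m\rangle$.

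For the minimal defect, the primaries of the Kaluza--Klein tower are
\begin{align}
B_l=\frac{O_{l+1,l}}{l+1}=\frac1{l+1}\,{\rm Res}_{w=0}\,\Tr Z^{l+1}\,,\qquad \Delta=\J=l\geq1\,.\label{Bl}
\end{align}
In the variables of \cite{CEGK} one has $Z\sim b\tilde b/w+q_2$ with $q_2$ regular, so that $B_l=\tilde b\,q_2^l\,b+\dots$ is the operator called ${\cal B}^{l+1}$ there. On the resolved defect it is an ordinary superconformal primary. Its bosonic descendants are a $(\frac12,\frac12)$ multiplet of scalars and a vector at $\Delta=l+1$, and a singlet at $\Delta=l+2$. Together with $B_l$, these are exactly the eight bosonic modes of charge $l$ found in \cite{CEGK}. In particular ${\cal C}^{\mu l}\sim Q'\tilde Q'B_l$ for $l\geq1$. The operator ${\cal C}^{\mu0}$ is the primary of a neutral multiplet.

\section{Correlators from BPS fluctuations of the probe}

\subsection{The probe action}

We set the $AdS$ radius to one, so that $T_{D3}=N/2\pi^2$, and write $AdS_5$ as $|\Phi_0|^2-|\Phi_1|^2-|\Phi_2|^2=1$. With $\xi$ the angle on a great circle of $S^5$, let
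\begin{align}
\Phi_0=p\,e^{i\xi}\,,\quad\Phi_1=q\,e^{i\xi}\,,\quad\Phi_2=\sqrt\rho\,e^{i\chi}\,,\qquad\rho=|p|^2-|q|^2-1\,.
\end{align}
A brane which extends along $\xi$, $\chi$ and a holomorphic curve in the $(p,q)$ plane is supersymmetric \cite{KL,AS}. The $AdS_3\times S^1$ probe is the curve $q=c$. We consider the deformations
\begin{align}
q=c+\sum_{l\geq1}f_l\,p^{-l}\,.\label{curve}
\end{align}
The mode $f_l$ is a normalizable singlet with $\Delta=\J=l$, and is dual to $B_l$. For $c\neq0$ we may use $w=q/p$ as a coordinate on the curve, which becomes
\begin{align}
q=x(w)=c+\sum_{k\geq1}x_kw^k\,,\qquad p=\frac{x(w)}w\,.\label{xw}
\end{align}
Lagrange inversion relates the two sets of coefficients,
\begin{align}
f_l=\frac1{l+1}\,{\rm Res}_{w=0}\;p^{\,l+1}\,.\label{lagr}
\end{align}
The brane covers the region $\rho\geq0$, which is the domain ${\cal D}$ of (\ref{K}). It reaches the boundary of $AdS_5$ at $w=0$, and the $\chi$ circle shrinks on the curve $\Gamma=\partial{\cal D}$.

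Define $\theta=\im(\bar q\,dq-\bar p\,dp)$ and ${\cal A}=\theta/\rho$. Using $\theta^2+\frac14d\rho^2=|\partial\rho|^2$, the metric on $AdS_5\times S^1$ takes the form
\begin{align}
ds^2=\rho\,\big[d\chi^2-(d\xi-{\cal A})^2+ds_k^2\big]\,.
\end{align}
Here $ds_k^2$ is the K\"ahler metric with potential $-\log\rho$, whose K\"ahler form is $\frac12d{\cal A}$. To first order in the deviation from a holomorphic embedding, the volume form of a $\chi$-invariant brane is the pullback of $\frac12\rho^2\,d\chi\wedge(d\xi-{\cal A})\wedge d{\cal A}$. This order is enough to determine the symplectic structure.

The Ramond-Ramond potential which is regular at $\rho=0$ is $[(1+\rho)^2-1]\,{\rm vol}_3\wedge d\chi$. The form ${\rm vol}_3$ is the volume form of the unit $AdS_3$ with coordinates $\Phi_{0,1}/\sqrt{1+\rho}$. It equals $\frac12\Theta\wedge d\Theta$ with $\Theta=\theta/(1+\rho)-d\xi$. Integrating over $\chi$, for the supersymmetric orientation of the brane, we find
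\begin{align}
S_{DBI}+S_{WZ}&=-\frac N{2\pi}\int\Big[\rho^2(d\xi-{\cal A})\wedge d{\cal A}+\big((1+\rho)^2-1\big)\,\Theta\wedge d\Theta\Big]\nonumber\\
&=\frac N{2\pi}\int\big[\Theta\wedge d\Theta+d\xi\wedge d\theta\big]\,.\label{act}
\end{align}
The second line follows from $\rho^2{\cal A}\wedge d{\cal A}=\theta\wedge d\theta$ and
\begin{align}
(1+\rho)^2\,\Theta\wedge d\Theta=\theta\wedge d\theta-d\xi\wedge(\rho^2d{\cal A}+d\theta)\,.
\end{align}

\subsection{The K\"ahler potential}

The three-form in (\ref{act}) is closed. The symplectic form is then obtained by contracting it with two variations and integrating over the boundary of a spatial slice. At fixed large $p$ we have $\delta q=O(1/p)$, so the boundary of $AdS_5$ does not contribute. On $\rho=0$ we put $p=e^{\ell-i\varphi}$, and the three-form reduces to $\theta\wedge d\theta=i\,d\varphi\wedge dq\wedge d\bar q$. The symplectic potential is therefore
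\begin{align}
\varpi=\frac N{2\pi}\oint_\Gamma d\varphi\;\im(\bar q\,\delta q)\,,\label{sympl}
\end{align}
with $\delta q$ taken at fixed $\varphi$. Its overall sign only decides whether $f_l$ or $\bar f_l$ is the creation operator.

We now compare this with (\ref{K}). Let $U$ be the logarithm in the integrand, which vanishes on $\Gamma$, and let $\partial K$ be the part of $\delta K$ linear in $\delta x$. The variation of the integrand is $\partial_w(\delta x\,\bar x'U)+\delta x\,\bar x'/w$, and the first term integrates to zero. Since $\delta x/w$ is holomorphic, Stokes' theorem gives
\begin{align}
\partial K=\frac1{2\pi i}\oint_\Gamma\bar x\,\delta x\,\frac{dw}w\,.\label{dK}
\end{align}
In terms of variations at fixed $\varphi$,
\begin{align}
\delta x\,d\log w=\delta q\,d\log w-\delta\log w\,dq=i\,\delta q\,d\varphi+\delta\ell\,dq-\delta q\,d\ell\,.
\end{align}
The last two terms cancel in $\im\partial K$, because $\ell$ is a function of $|q|^2$ on $\Gamma$. Thus $\varpi=N\,\im\partial K$, and the symplectic form is $iN\partial\bar\partial K$.

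\subsection{Two-, three- and four-point functions}\label{probecorr}

We use the standard holomorphic quantization of BPS branes \cite{Beasley,BGLM}. States are holomorphic functions of the $f_l$, and at leading order their inner product has the weight $e^{-NK}$. Connected extremal correlators are then the tree graphs of the action $NK$. The normalization which matches (\ref{Bl}) is $B_l=N^{(l+1)/2}f_l$, as we will see in section 5.

Let $r^2=1+|c|^2$, $\kappa=c/r$ and $\zeta=r/p$. Write $q=c+rF(\zeta)$, so that the Taylor coefficients of $F$ are $F_l=f_l/r^{l+1}$. With $s=-\log|\zeta|^2$ we have
\begin{align}
\frac K{r^2}=\int_{s>W}\!ds\,\frac{d\arg\zeta}{2\pi}\,|\zeta F'|^2(s-W)\,,\quad W=\log\big(1+\bar\kappa F+\kappa\bar F+|F|^2\big)\,.
\end{align}
This expression is regular at $c=0$. Through quartic order we may integrate over $s>0$ instead, if we add the average of $\frac12|\zeta F'|^2W^2$ over the unit circle. The result is
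\begin{align}
\frac K{r^2}=\sum_l\Big[|F_l|^2-\frac l2\big(\bar\kappa(F^2)_l\bar F_l+c.c.\big)+\frac14\Big(l^2|\kappa|^2-\frac l{r^2}\Big)|(F^2)_l|^2\Big]+\dots\label{Kexp}
\end{align}
The dots contain terms of type $F^3\bar F$, their conjugates, and higher orders. Denoting unit normalized operators by a hat, we obtain
\begin{align}
\langle B_l|B_l\rangle=\big(N+|z_1|^2\big)^l\,,\qquad
\langle\hat B_{k+l}|\hat B_k\hat B_l\rangle=\frac{(k+l)\,c}{\sqrt N\,(1+|c|^2)}\,.\label{planar23}
\end{align}
The combination $F_l-\frac12\bar\kappa\,l\,(F^2)_l$ has no cubic vertex. It defines an operator $B^\perp_l$ which is orthogonal to the two-particle states. Completing the square in (\ref{Kexp}) leaves only the term $-l\,|(F^2)_l|^2/4r^2$, so that
\begin{align}
\langle\hat B^\perp_m\hat B^\perp_n|\hat B^\perp_k\hat B^\perp_l\rangle_{\rm conn}=\frac{k+l}{N(1+|c|^2)^2}\;\delta_{k+l,\,m+n}\,.\label{planar4}
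\end{align}

\section{Nonrenormalization theorem}

We return to finite $N$ and a general Levi subgroup. By (\ref{gen}), all the correlators in (\ref{main}) are Taylor coefficients of the functions
\begin{align}
{\cal F}=\langle\Sigma|\cT'^\dagger\,\mathbb P\,\cT|\Sigma\rangle
=\sum_{i,j}\overline{\langle i|\cT'|\Sigma\rangle}\;\gamma^{ij}\,\langle j|\cT|\Sigma\rangle\,.\label{F}
\end{align}
Here $\cT$ and $\cT'$ are products of traces, $|i\rangle$ is a basis of ${\cal H}_0$, and $\gamma^{ij}$ is the inverse of the matrix $\langle i|j\rangle$. We first show that ${\cal F}$ depends only on $z$ and $\bar z$, and then evaluate it at $g=0$.

\subsection{Independence of $\tau$, $\alpha$ and $\eta$}\label{ward}

We take the following standard properties of the defect as given \cite{GW,CGI}.
\begin{itemize}
\item[(a)] It is a unitary superconformal defect whose correlators depend smoothly on the $4M+2$ real parameters $(\tau,\alpha,\eta,z)$.
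\item[(b)] A change of these parameters inserts a linear combination of integrated marginal operators. In the bulk these are the chiral Lagrangian ${\cal L}$ and its conjugate. On the defect they are the $4M$ top components of $M$ short multiplets, whose primaries $\phi_I$ have $\Delta=1$ and transform as $(\frac12,\frac12)$.
\item[(c)] As $g\to0$ at fixed $(\alpha,\eta,z)$, correlators reduce to those of free fluctuations about (\ref{sing}).
\end{itemize}
The argument adapts the Ward identity of \cite{BdBP}. It is analogous to the decoupling of D-terms and twisted chiral moduli from the chiral ring metric in two dimensions \cite{CV}. The new point is to identify the directions in parameter space to which it applies.

Let $\Lambda$ be any local operator, in the bulk or on the defect. Each $\Q$ commutes with $\cT$ and annihilates $|\Sigma\rangle$, $|j\rangle$ and $\langle i|$. At separated points we therefore have
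\begin{align}
\langle i|\,\{\Q,\Lambda\}\,\cT\,|\Sigma\rangle=0\,,\qquad\langle i|\,\{\Q,\Lambda\}\,|j\rangle=0\,.\label{WI}
\end{align}
Consider a deformation by $\Q$-exact marginal operators. By (\ref{WI}), the integrand in the variation of each factor of (\ref{F}) vanishes pointwise, so no divergences arise. Contact terms can only redefine the inserted operators. A redefinition of the basis $|i\rangle$ drops out of (\ref{F}). For $\Tr Z^k$ the freedom is fixed by the bulk theory: we use the covariantly constant operators, whose two- and three-point functions take their free values \cite{BdBP}. Thus $\delta{\cal F}=0$. We have assumed here that the dimension of ${\cal H}_0$ at each charge is locally constant. This holds at generic points, and the conclusion extends to the others by (a).

Both bulk marginal operators are $\Q$-exact. In the bulk theory $Z$ is annihilated by four supercharges of each four-dimensional chirality. Acting on $\Tr\bar Z^2$ with the first four gives ${\cal L}$, and acting with the other four gives $\bar{\cal L}$. The first set contains $Q^a$ and the second contains $\tilde Q^a$. Supercharges of the same chirality anticommute, so
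\begin{align}
{\cal L}=\{Q^1,\Lambda\}\,,\qquad\bar{\cal L}=\{\tilde Q^1,\tilde\Lambda\}\,.
\end{align}
The broken supercharges enter only in the definition of the local operators $\Lambda$ and $\tilde\Lambda$.

The defect marginal operators are the singlets
\begin{align}
Q\tilde Q\,\phi_I\,,\qquad Q\tilde Q'\phi_I\,,\qquad Q'\tilde Q\,\phi_I\,,\qquad Q'\tilde Q'\phi_I\,.
\end{align}
The first three are $\Q$-exact. Let $\mu_I$ be the complex coefficient of the fourth in a given deformation. The equations $\mu_I=0$ impose at most $2M$ real conditions. They define a space of deformations of real dimension at least $2M+2$, along which every ${\cal F}$ is constant.

This space can be identified without computing $\mu_I$. For $\cT'=1$ and a single trace in $\cT$, (\ref{onept}) gives ${\cal F}=\sum_IN_Iz_I^k$. When the $z_I$ are distinct, these sums determine them locally. Hence $\mu_I=0$ implies $\delta z_I=0$. But the deformations with $\delta z_I=0$ form a space of dimension exactly $2M+2$, so the two spaces coincide. It follows that ${\cal F}$ is independent of $\tau$, $\alpha$ and $\eta$ at fixed $z$. By continuity this remains true when some of the $z_I$ are equal.

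\subsection{The free limit}\label{free}

We may now send $g\to0$ at fixed $z$, $\alpha$ and $\eta$. The state $\cT|\Sigma\rangle$ is a singlet annihilated by all $\Q$. By (\ref{gap}), its components outside ${\cal H}_0$ have $\Delta-\J\geq1$ at every coupling. The projection $\mathbb P$ therefore commutes with the limit.

In this limit $\beta+i\gamma=O(g)$, so the scalar background drops out of the quadratic action. After gauging away $\alpha$, the block $(I,J)$ of $Z-z/w$ is a free scalar with modes $e^{i\nu\arg w}$, where $\nu\in\mathbb Z+\alpha_I-\alpha_J$. Such a mode has $\J=1+\nu$. Its primary has $\Delta=1+|\nu|$, and for $0<|\nu|<1$ the boundary condition with $\Delta=1-|\nu|$ is also available \cite{GHJK}.

Supersymmetry decides between the two. For $0<\nu<1$ the second choice violates $\Delta\geq\J$. For $-1<\nu<0$ the first choice gives $0<\Delta-\J<2$, which contradicts (\ref{gap}) applied to the one-particle state. The quanta of $Z$ with $\Delta=\J$ are thus precisely the modes $w^\nu$ with $\nu>-1$.

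These modes all have the same normalization. On the unit $S^3$ the mode $w^\nu$ has frequency $1+\nu$, and $|w|^2$ is uniformly distributed on $[0,1]$. The Klein--Gordon norm is
\begin{align}
2(1+\nu)\int_{S^3}|w|^{2\nu}=4\pi^2\,,
\end{align}
independently of $\nu$. Our propagator assigns a unit oscillator to $\nu=0$, and hence to every $\nu>-1$. Since $Z$ has no contraction with itself, $\mathbb P\,\cT|\Sigma\rangle$ is obtained by the substitution
\begin{align}
Z\to\frac zw+\sum_{\nu>-1}a_\nu^\dagger\,w^\nu\,.
\end{align}

Conjugation by $w^{-\alpha}$ leaves the traces unchanged and turns $w^\nu$ into an integer power $w^m$, with $m>-1-\alpha_I+\alpha_J$. This means $m\geq-1$ for $I<J$ and $m\geq0$ for $I\geq J$. Thus $wZ$ takes the form (\ref{Xw}), which is that of a parabolic Higgs field \cite{GW}, with a unit creation operator in each free entry. Finally, the inner product of polynomials in creation operators equals their complex Gaussian average. This proves (\ref{main}).

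\subsection{Descendants}

Two-point functions of descendants follow from those of the primaries by the algebra. For three-point functions we must check that there are no nilpotent invariants. Consider one chirality, with Grassmann coordinates $\vartheta^a$ and $\vartheta'^a$. Four supercharges shift $\vartheta^a$ by $\epsilon_0^a+\epsilon_1^a\sigma$, and the other four shift $\vartheta'^a$ in the same way. A multiplet with $\Delta=\J$ depends only on the $\vartheta'^a$, and its conjugate only on the $\vartheta^a$. A neutral half-BPS multiplet depends on one R-symmetry projection of each.

Charge conservation allows at most four coordinates of either kind in a three-point function, and the shifts can set all of them to zero. The correlator of the multiplets is then fixed by that of the primaries. If one of these is ${\cal C}^{\mu0}$ and the other two belong to the tower, it vanishes by R-symmetry or charge conservation. All remaining cases are given by (\ref{main}) and its conjugate. With ${\cal C}^{\mu0}$ unit normalized, every two- and three-point function of the Kaluza--Klein multiplets is therefore independent of the coupling.

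\subsection{Examples}

Let $t=\Tr z\bar z$, and let $d=\frac12(N^2-\sum_IN_I^2)$ be the number of entries of $Y$. Then $\Tr X_0X_0^\dagger-t$ has a Gamma distribution, with moments $(d)_j=d(d+1)\cdots(d+j-1)$. For the modes of $\Tr Z^2$ we find
\begin{align}
\sum_{n\geq1}\langle O_{2,n}|O_{2,n}\rangle\,y^n=4(t+d)\,\frac y{1-y}+2N^2\frac{y^2}{(1-y)^2}\,.
\end{align}
This has the form of the highest R-symmetry component of the exact holomorphic correlator in eq.~(1.4) of \cite{BBFF}. The coefficient called $a\lambda^{(0)}$ there is $2(t+d)/N^2$. For the minimal defect with $c=0$ it tends to their value $2/N$.

For $B_1=\Tr X_0X_1$, integrating first over $X_1$ gives
\begin{align}
\langle B_1^k|B_1^k\rangle=k!\sum_{j=0}^k\binom kj\,(d)_j\,t^{k-j}\,.\label{B1k}
\end{align}
In particular $\langle\hat B_1^2|\hat B_1^2\rangle=2+2d/(t+d)^2$.

For the minimal defect $d=N-1$ and $X_0^2=z_1X_0$, so that $B_2=\Tr X_0X_1^2+z_1\Tr X_0X_2$. Wick's theorem gives
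\begin{align}
\langle B_2|B_2\rangle=(N+t)^2-N\,,\qquad
\langle\hat B_2|\hat B_1\hat B_1\rangle=\frac{2z_1}{\sqrt{(N+t)^2-N}}\,.\label{B2}
\end{align}
At large $N$ with $t=N|c|^2$, (\ref{B1k}) and (\ref{B2}) agree with (\ref{planar23}) and (\ref{planar4}).

\subsection{A four-point function which is not protected}

In the free limit of the minimal defect, $B_1=z_1a+\sum_{i=1}^{N-1}u_iv_i$. By section \ref{free}, the operators $a$, $u_i$ and $v_i$ are unit normalized generalized free fields of dimensions $1$, $\hat\alpha$ and $1-\hat\alpha$, where $\hat\alpha=\alpha_1-\alpha_2$. Hence
\begin{align}
\langle B_1(\sigma_1)B_1(\sigma_2)\bar B_1(\sigma_3)\bar B_1(\sigma_4)\rangle_{\rm conn}
=\frac{N-1}{|\sigma_{13}\sigma_{24}|^{2\hat\alpha}\,|\sigma_{14}\sigma_{23}|^{2-2\hat\alpha}}+(3\leftrightarrow4)\,.\label{fourpt}
\end{align}
The dependence on $\hat\alpha$ disappears at $\sigma_1=\sigma_2$, as (\ref{main}) requires. In general position (\ref{fourpt}) depends on $\alpha$ but not on $\eta$.

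If this correlator were independent of $\tau$ at fixed $(z,\alpha,\eta)$, (\ref{fourpt}) would hold at all couplings. That contradicts S-duality, which preserves $z$ and exchanges $\alpha$ with $\pm\eta$ \cite{GW,CGI}. It also contradicts the probe description, in which no world volume field is charged and the tree-level correlator cannot depend on the Wilson line. Given either duality, nonrenormalization does not extend to general four-point functions.

\section{The planar limit}

\subsection{The distribution of an eigenvalue}

Consider the minimal defect with $c\neq0$. The case $c=0$ follows at the end, since the correlators of the $B_l$ are polynomials in $c$ and $\bar c$ of bounded degree. We divide $X$ by $\sqrt N$, so that its random entries have variance $1/N$. Then $X_0$ has first row $(c,u)$, and its other rows vanish.

There is a unique formal eigenvalue $x(w)=c+\sum_kx_kw^k$ of $X(w)$. Its eigenvector is $\psi(w)=e_1+\sum_{a\geq1}\psi_aw^a$, where the $\psi_a$ have vanishing first component. The complementary block of $X$ is $O(w)$ and does not contribute to the residue (\ref{Bl}). Comparison with (\ref{lagr}) gives $B_l=N^{(l+1)/2}f_l$, where $f_l$ is the same polynomial in the $x_k$ as for the probe. It remains to find the distribution of $\bx=(x_1,\dots,x_n)$, for any fixed $n<N$.

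The orders $w^1,\dots,w^n$ of $(X-x)\psi=0$ are $nN$ equations for $(x_a,\psi_a)$. The system is triangular, with constant Jacobian $\pm c^{\,n(N-1)}$. The joint density of $(x_a,\psi_a)$ is therefore proportional to the average of the delta function of these equations. This average is elementary, because the equations are linear in the Gaussian entries and different rows are independent.

Let $S$ be the $n\times n$ shift matrix, which represents multiplication by $w$ on the span of $w,\dots,w^n$. Define
\begin{align}
G_{ab}=\psi_a\cdot\bar\psi_b\,,\quad C=1+\sum_{k\geq1}S^kGS^{\dagger k}\,,\quad H=C+G\,,\quad T=x(S)\,.
\end{align}
In row $i\geq2$, the vector of $n$ equations has covariance $C/N$ and mean $-T\psi^i$. In the first row it has covariance $H/N$ and mean $-\bx$, where the additional $G$ comes from $u$. The flat measure on the $\psi_a$ induces the Wishart measure $(\det G)^{N-1-n}dG$. We use $H$ as the variable, with $dH=dG$ and
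\begin{align}
C=SHS^\dagger+{\rm diag}(1,0,\dots,0)\,,\qquad G=H-C\,.\label{CH}
\end{align}
The exact density of $\bx$ is then proportional to
\begin{align}
&\int_{G>0}dH\;\frac{\det C}{\det H\,(\det G)^{n+1}}\;e^{-N{\cal I}(\bx,H)}\,,\label{dens}\\
&{\cal I}=\tr(C^{-1}E)-\log\det(C^{-1}E)-n+\bx^\dagger H^{-1}\bx\,,\qquad E=TGT^\dagger\,.\label{I}
\end{align}
We have used that $\det T=c^n$ is constant.

\subsection{Agreement with the probe}

In (\ref{dens}) the number of integrations does not grow with $N$. Since $\lambda-\log\lambda\geq1$, we have ${\cal I}\geq0$, with equality only for $\bx=0$ and $E=C$. At $\bx=0$ the second condition reads $H=(1+|c|^{-2})\,C$. By (\ref{CH}) this is a triangular linear system, with the unique solution $H_{ab}=(1+|c|^{-2})^a\,\delta_{ab}$. The minimum is thus unique and nondegenerate, and the $1/N$ expansion is the Laplace expansion about it. Connected correlators at leading order are the tree graphs of $N{\cal I}_{\rm eff}$, where ${\cal I}_{\rm eff}(\bx)$ is the stationary value of ${\cal I}$ with respect to $H$.

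In the appendix we solve the equation for $H$ for all $\bx$ near zero. The solution is the Szeg\H{o} kernel of the disc, transported to the domain ${\cal D}$ of the probe, and it gives
\begin{align}
{\cal I}_{\rm eff}(x_1,\dots,x_n)=K\Big|_{\partial K/\partial x_k=0\ \ {\rm for}\ k>n}\,.\label{match}
\end{align}
Eliminating variables by their equations of motion does not change the tree graphs of the remaining ones. Since $n$ is arbitrary, all connected extremal correlators of the $B_l$ agree at leading order with those of the probe. In particular (\ref{planar23}) and (\ref{planar4}) hold in the planar gauge theory at every value of the 't~Hooft coupling.

\section{Conclusions and open questions}

On the resolved intersection, the conjecture of \cite{CEGK} holds for two- and three-point functions and for extremal correlators, provided the residue of the canonically normalized scalar is held fixed. It fails for general four-point functions. The protected data are the moments of a Gaussian parabolic Higgs field, and at large $N$ the spectral curve of this field is the world volume of the probe.

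Eq.~(\ref{main}) also applies when several $N_I$ are of order $N$. It then predicts the couplings of BPS fluctuations in the bubbling geometries of \cite{GM}, which it would be interesting to compute in supergravity. For a single brane, the corrections to the saddle point of (\ref{dens}) should describe open string loops and closed string exchange. A further question is whether the exact data found here suffice to bootstrap the full four-point function of the tower at strong coupling. Finally, our correlators are independent of $\alpha$ and regular at $z=0$. They therefore have a finite limit at the unresolved intersection, but their meaning in that running theory remains to be understood.

\appendix

\section{Solution of the saddle point equation}

Varying (\ref{I}) with respect to $H$ and using (\ref{CH}) gives
\begin{align}
&P+S^\dagger(R-P)S=H^{-1}\bx\,\bx^\dagger H^{-1}\,,\label{saddle}\\
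&P=T^\dagger C^{-1}T-G^{-1}\,,\qquad R=C^{-1}-C^{-1}EC^{-1}\,.\nonumber
\end{align}

\subsection{The curve}

In this appendix $t$ is a coordinate on the unit disc. Take $q(t)=c+q_1t+\dots+q_nt^n$ with small $q_k$. By the Fej\'er--Riesz theorem there is a function $p(t)$ with
\begin{align}
|p|^2-|q|^2=1\qquad{\rm on}\quad|t|=1\,,\label{FR}
\end{align}
such that $t\,p(t)$ is a polynomial of degree at most $n$ without zeros in the closed disc. Put $w(t)=q/p$, and fix the phase of $p$ by $w'(0)>0$. For small $q_k$ the map $w(t)$ is univalent, and $x(w(t))=q(t)$ defines a curve of the form (\ref{xw}). By (\ref{FR}), $w(t)$ maps the disc onto its domain ${\cal D}$. To first order $x_k=(r/|c|)^kq_k$, so every $\bx$ near zero arises in this way.

The vector $\bx$ represents the series $x-c$, and $G$, $C$, $H$ represent kernels such as $\sum H_{ab}w^a\bar w'^b$. The function ${\cal I}$ does not depend on the basis used for series modulo $w^{n+1}$. We pass to the basis $t^a$, and claim that in this basis $H=1$ solves (\ref{saddle}).

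\subsection{The equation without truncation}

We first allow all powers $t^a$ with $a\geq1$. Functions of $t$ act by multiplication on $L^2(S^1)$. Let $\Pi$ and $\Pi_0$ project on the powers $a\geq1$ and $a\geq0$, and let $\Pi'=1-\Pi$. The functions $w$ and $1/p$ contain only positive powers, and $p$ contains only powers $\geq-1$. From (\ref{FR}),
\begin{align}
\bar w\,q=p-1/\bar p\,.\label{key}
\end{align}
As a relation between kernels, (\ref{CH}) reads $C=w\bar w'(1+H)$. The ansatz is therefore
\begin{align}
H=\Pi\,,\quad S=w\Pi\,,\quad T=q\Pi\,,\quad C=w\Pi_0\bar w\,,\quad G=\Pi-C\,.
\end{align}
On the range of $\Pi$ the inverses are
\begin{align}
C^{-1}=\Pi|w|^{-2}\Pi\,,\qquad G^{-1}=\Pi+q\Pi\bar q\,.
\end{align}
The first holds because $w$ maps the range of $\Pi_0$ onto that of $\Pi$. The second is familiar from the theory of de~Branges--Rovnyak spaces \cite{Sarason}. It follows from
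\begin{align}
C\,q\Pi\bar q=w\Pi_0(p-1/\bar p)\Pi\bar q=q\Pi\bar q-C\,.
\end{align}
Using $T^\dagger C^{-1}T=\Pi|p|^2\Pi$, $S^\dagger C^{-1}T=\Pi p\Pi$ and (\ref{key}), we find
\begin{align}
P&=\Pi\,q\Pi'\bar q\,\Pi\,,\label{P}\\
S^\dagger PS&=\Pi\,p\Pi'\bar p\,\Pi\,,\nonumber\\
S^\dagger RS&=\Pi\,(1-p\Pi\bar p+q\Pi_0\bar q)\,\Pi\,.\nonumber
\end{align}
The left hand side of (\ref{saddle}) is then
\begin{align}
\Pi\,\big(1-|p|^2+|q|^2\big)\,\Pi+\Pi\,q(\Pi_0-\Pi)\bar q\,\Pi=\bx\,\bx^\dagger\,,
\end{align}
as required.

\subsection{Truncation}

We must show that the equation survives when $H$, $C$, $G$, $S$, $T$ and $E$ are replaced by their $n\times n$ corners. As $S$ and $T$ are lower triangular, the defining relations among these matrices are preserved. Since $q$ has degree at most $n$, the operator (\ref{P}) is supported in the corner. So is
\begin{align}
\tilde P=T^{\dagger-1}PT^{-1}=C^{-1}-E^{-1}\,.
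\end{align}
The inverse of the corner of $C$ is a Schur complement of $C^{-1}$, and likewise for $E$. The operators $C^{-1}$ and $E^{-1}$ agree outside the corner, so their Schur complements again differ by $\tilde P$. Hence $P=T^\dagger\tilde PT$ and $R=-\tilde P-\tilde PE\tilde P$ are unchanged by the truncation, and (\ref{saddle}) holds at finite $n$. For $q_k=0$ the solution reduces to the minimum found in section 5.2.

\subsection{The effective action}

At the saddle point only the explicit dependence on $\bx$ needs to be varied. Let $\langle\cdot\rangle$ be the average over the circle, and let $\varepsilon=\delta x/q$, which contains only positive powers of $t$. The part of the variation linear in $\delta x$ is
\begin{align}
\partial{\cal I}_{\rm eff}=\langle\bar q\,\delta x\rangle+\tr(\varepsilon GP)\,,\qquad
GP=(\Pi q-w\Pi_0p)\,\Pi'\bar q\,\Pi\,.
\end{align}
For functions $f$ and $g$ with Fourier coefficients $f_k$ and $g_k$, counting matrix elements gives
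\begin{align}
\tr(\Pi'f\,\Pi\,g\,\Pi')=\sum_{k\geq1}k\,f_{-k}g_k\,,\quad
\tr(\Pi'f\,\Pi_0\,g\,\Pi')=\sum_{k\geq0}(k+1)f_{-k}g_k\,.
\end{align}
We apply these with $g=q$ and $g=p$ respectively. With $D=t\partial_t$ and $q=wp$,
\begin{align}
\tr(\varepsilon GP)=\big\langle\bar q\,\varepsilon\,(Dq-wDp-wp)\big\rangle
=\big\langle\bar q\,\delta x\,(Dw/w-1)\big\rangle\,.
\end{align}
Therefore
\begin{align}
\partial{\cal I}_{\rm eff}=\frac1{2\pi i}\oint_\Gamma\bar x\,\delta x\,\frac{dw}w\,,
\end{align}
which is the gradient (\ref{dK}) of $K$ with respect to $x_1,\dots,x_n$. On the circle $\bar q$ is a polynomial of degree at most $n$ in $1/t$, so (\ref{dK}) vanishes for $\delta x=w^k$ with $k>n$. Our curves thus solve $\partial K/\partial x_k=0$ for $k>n$, and along this family $d{\cal I}_{\rm eff}=dK$. Both functions vanish at $x=c$. This proves (\ref{match}).

\end{document}
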